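# Finitely presented rings and phantoms over monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every finitely presented ring $R$ we attach a quiver with six vertices and monomial relations. Over any field $K$, the resulting algebra has radical fourth power zero and finitistic dimension at most two. A distinguished simple module has a right approximation by finitely generated modules of finite projective dimension precisely when $R$ has no nonzero finite dimensional representation over $K$. The same condition is equivalent to covariant finiteness of the category of these modules. Both properties are therefore undecidable for monomial algebras over every field, and a problem of Happel and Huisgen-Zimmermann has no effective solution. By contrast, we show that contravariant finiteness of the modules of projective dimension at most one is decidable for arbitrary finite dimensional algebras.

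## 1. Introduction and preliminaries

Let $\Lambda$ be a finite dimensional algebra, and let $\mathcal P^\infty$ be the category of finitely generated left $\Lambda$-modules of finite projective dimension. If all simple modules have right $\mathcal P^\infty$-approximations, then these approximations control the modules of finite projective dimension. This was proved for finitely generated modules by Auslander and Reiten [3], and for arbitrary modules by Huisgen-Zimmermann and Smalø [13].

Happel and Huisgen-Zimmermann [9] showed that a module lacks an approximation exactly when it has an infinite dimensional *phantom*. They asked for a characterization, through phantoms, of the simple modules without approximations over monomial algebras [9, Problem 14].

There was good reason to expect a combinatorial answer. Over a monomial algebra, second syzygies are direct sums of left ideals generated by paths, so projective dimensions are computable [10]. Approximations always exist over left serial algebras [6] and truncated path algebras [8]. Over string algebras, contravariant finiteness can be read off from phantoms constructed out of the quiver and relations [14].

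We show that no effective answer exists in general. Our main result (Theorem 9) assigns to each finitely presented ring $R$ a monomial algebra $\Lambda_R$ and a simple module $S$ for which the following are equivalent, over any field $K$:

- $R$ has no nonzero finite dimensional representation over $K$;
- $S$ has a right $\mathcal P^\infty$-approximation;
- $\mathcal P^\infty$ is covariantly finite.

When these conditions fail, $S$ has a phantom which records all finite dimensional representations of $R$. It follows that the approximable simple modules over monomial algebras cannot even be recursively enumerated (Corollary 10). Approximability can also hold in characteristic zero and fail in every positive characteristic. None of this is caused by long resolutions: every $\Lambda_R$-module of finite projective dimension has projective dimension at most $2$.

In Section 5 we turn to the category $\mathcal P^{\le1}$ of finitely generated modules of projective dimension at most one. Sufficient conditions for its contravariant finiteness were given in [15] and [7]. We give a finite test which is necessary and sufficient and applies to all algebras. More generally, the test decides whether the torsion class generated by a module is functorially finite (Theorem 13). We do not settle whether contravariant finiteness of the whole category $\mathcal P^\infty$ is decidable for monomial algebras; see Problem 15.

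Two ideas behind our construction have earlier sources. The use of a loop to exploit finite dimensionality over a monomial algebra goes back to Huisgen-Zimmermann's example with different little and big finitistic dimensions [11]. The encoding of ring relations by configurations of subspaces is von Staudt's, and was used for undecidability of matroid representations in [17, 18]. The difficulty here is that all projective modules belong to $\mathcal P^\infty$, so we cannot simply impose the dependencies among paths that such a configuration requires. Instead, a dimension count (Proposition 8) shows that a single dependency forces all of them.

*Prerequisites.* Throughout, $K$ is a field and $J$ is the radical of $\Lambda$. The path $pq$ means "first $q$, then $p$", and $s(p)$ is the starting vertex of $p$. We view a left module $M$ as a representation with spaces $M_i=e_iM$. For a set $A$ of paths, put $AM=\sum_{p\in A}pM$. A *representation over $K$* of a ring $R$ is a module over $R\otimes_{\mathbb Z}K$.

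Let $\mathfrak C\subseteq\mathcal P^\infty$. A *$\mathfrak C$-approximation* of $X$ is a map $A\to X$, with $A\in\mathcal P^\infty$, through which all maps from objects of $\mathfrak C$ to $X$ factor. For $\mathfrak C=\mathcal P^\infty$ this is a right $\mathcal P^\infty$-approximation. Left approximations are defined dually. A subcategory is *contravariantly* (*covariantly*) *finite* if every finitely generated module has a right (left) approximation by it.

Following [9], a finite dimensional module is a *phantom* of $X$ if, for some finite nonempty $\mathfrak C$, it is a subfactor of every $\mathfrak C$-approximation of $X$. Direct limits of such modules are also called phantoms.

Write $\Lambda^*=\operatorname{Hom}_K(\Lambda,K)$, and let $\tau$ be the Auslander–Reiten translate. Recall that $\operatorname{pdim}M\le1$ if and only if $\operatorname{Hom}(\Lambda^*,\tau M)=0$. We will use the known fact that *$\mathcal P^{\le1}$ is always covariantly finite*. Indeed, $\tau$ is an equivalence of stable categories which takes $\mathcal P^{\le1}$ onto a torsion-free class. This gives left approximations modulo maps through projectives, and one then adds a left approximation by projectives.

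## 2. A family of monomial algebras

**Construction 1.** Let $E$ be a finite set, $\mathcal C$ a finite set of pairs $c=(C,Z)$ of subsets of $E$, and $Z',Z''$ disjoint subsets of $E$. Consider the quiver with vertices $0,\dots,5$ and arrows

$$
a:1\to2\ \ (a\in E),\qquad \varepsilon:2\to2,\qquad \rho:2\to3,\qquad \sigma:0\to3,
$$
$$
\gamma_c:2\to4\ \ (c\in\mathcal C),\qquad \delta',\delta'':3\to4,\qquad \zeta_i:i\to5\ \ (i=2,3,4),\qquad \lambda:5\to5 .
$$

Let $\Pi$ consist of the paths $\gamma_c\varepsilon$, $\delta'\rho$ and $\delta''\rho$. Put $Z(\gamma_{(C,Z)}\varepsilon)=Z$, $Z(\delta'\rho)=Z'$ and $Z(\delta''\rho)=Z''$. Define $\Lambda$ to be the path algebra modulo the following paths:

$$
\varepsilon^2,\quad \rho\varepsilon,\quad \delta'\sigma,\quad\delta''\sigma,\qquad
\gamma_{(C,Z)}a\ \ (a\in C),\qquad \pi a\ \ (\pi\in\Pi,\ a\in Z(\pi)),
$$
$$
\zeta_2a\ \ (a\in E),\qquad \zeta_3\sigma,\qquad\zeta_4\pi\ \ (\pi\in\Pi),\qquad \lambda\zeta_i\ \ (i=2,3,4),\qquad\lambda^2 .
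$$

Then $J^4=0$. Let $S$ be the simple module at the vertex $0$. Its projective cover $\Lambda e_0$ has basis $e_0,\sigma$. Since $0$ is a source, a homomorphism $M\to S$ is just a linear form on $M_0$.

For a module $M$, put $\overline M=M_2/\varepsilon M$. For $Z\subseteq E$, let $\langle Z\rangle$ be the image of the map
$$M_1^Z\to\overline M,\qquad (v_a)\mapsto\overline{\textstyle\sum av_a}.$$
We call $Z$ *free in $\overline M$* if this map is injective.

**Proposition 2.** *A $\Lambda$-module $M$, not necessarily finitely generated, has finite projective dimension if and only if the following conditions hold. In that case $\operatorname{pdim}M\le2$.*

(F1) *The kernel of $\varepsilon$ on $M_2$ is $\varepsilon M$.*

(F2) *The maps $\sigma:M_0\to M_3$ and $M_1^E\to M_2$, $(v_a)\mapsto\sum av_a$, are injective.*

(F3) *Each set $Z(\pi)$, $\pi\in\Pi$, is free in $\overline M$.*

(F4) *The map $\bigoplus_{\pi\in\Pi}\overline M/\langle Z(\pi)\rangle\to M_4$ induced by the paths $\pi$ is injective.*

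(F5) *The following map, induced by $\lambda,\zeta_2,\zeta_3,\zeta_4$, is injective:*
$$M_5/(\lambda M+\textstyle\sum_i\zeta_iM)\ \oplus\ M_2/EM\ \oplus\ M_3/\sigma M\ \oplus\ M_4/\Pi M\longrightarrow M_5 .$$

*Proof.* For a nonzero path $p$, consider the nonzero paths $r$ ending in $s(p)$ with $pr=0$. Let $A(p)$ be the set of those for which no proper left factor of $r$ has this property. There is an exact sequence of right modules
$$0\to\bigoplus_{r\in A(p)}r\Lambda\to e_{s(p)}\Lambda\to p\Lambda\to0 .$$
Hence $r\Lambda\otimes M=M_{s(r)}/A(r)M$, and
$$
\operatorname{Tor}_1(p\Lambda,M)=\ker\Bigl(\bigoplus_{r\in A(p)}M_{s(r)}/A(r)M\to M_{s(p)}\Bigr).\tag{1}
$$
The relations give
$$A(\lambda)=\{\lambda,\zeta_2,\zeta_3,\zeta_4\},\quad A(\zeta_2)=E,\quad A(\zeta_3)=\{\sigma\},\quad A(\zeta_4)=\Pi,$$
$$A(\pi)=\{\varepsilon\}\cup Z(\pi),\quad A(\varepsilon)=A(\rho)=\{\varepsilon\},\quad A(\gamma_{(C,Z)})=C\cup\varepsilon Z,$$
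$$A(\delta')=\{\sigma\}\cup\rho Z',\quad A(\delta'')=\{\sigma\}\cup\rho Z''.$$
If $p$ starts in $0$ or $1$, then $A(p)=\varnothing$ and $p\Lambda$ is projective.

Let $\mathcal B=\{\lambda,\zeta_2,\zeta_3,\zeta_4,\varepsilon\}\cup\Pi$. By (1), conditions (F1)–(F5) together say that $\operatorname{Tor}_1(p\Lambda,M)=0$ for all $p\in\mathcal B$. Each of these modules $p\Lambda$ is a direct summand of $\Omega^k(\lambda\Lambda)$ for every $k\ge3$. So the conditions are necessary.

Conversely, $J=\bigoplus\alpha\Lambda$, where $\alpha$ runs through the arrows. Hence the second syzygy of the right module $\Lambda/J$ is a direct sum of projectives and modules $p\Lambda$ with $p\in\mathcal B$. The conditions therefore give $\operatorname{Tor}_3(\Lambda/J,M)=0$, that is, $\operatorname{pdim}M\le2$. ∎

**Lemma 3.** (a) *If $\operatorname{pdim}M<\infty$, then for all $(C,Z)\in\mathcal C$ and $w\in M_2$,*
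$$\varepsilon w\in CM\ \Longrightarrow\ \overline w\in\langle Z\rangle.\tag{$*$}$$

(b) *Let spaces $M_0,M_1,M_2$ be given, with maps $a:M_1\to M_2$ $(a\in E)$, $\varepsilon:M_2\to M_2$ and $\sigma:M_0\to M_3:=\overline M$. Suppose that* (F1)–(F3) *and $(*)$ hold, and that $\sigma M_0\subseteq\langle Z'\rangle\cap\langle Z''\rangle$. Then these data extend to a module of finite projective dimension in which $\rho$ is the canonical projection. This module is finite dimensional if the given spaces are.*

(c) *Suppose that $\operatorname{pdim}M<\infty$ and that $E$ is free in $\overline M$. Then $\operatorname{pdim}M\le1$, and every map $M\to S$ factors through $\Lambda e_0\to S$.*

*Proof.* (a) If $\varepsilon w\in CM$, then $\gamma_{(C,Z)}\varepsilon w=0$. Now apply (F4).

(b) Put
$$M_4=\overline M/\langle Z'\rangle\ \oplus\ \overline M/\langle Z''\rangle\ \oplus\bigoplus_{(C,Z)\in\mathcal C}M_2/(CM+\varepsilon ZM),$$
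$$M_5=M_2/EM\ \oplus\ M_3/\sigma M\ \oplus\ M_4/\Pi M .$$
Let $\delta',\delta'',\gamma_c,\zeta_i$ be the projections onto the corresponding summands, and let $\lambda=0$. All relations hold, and so does (F5).

If $\gamma_{(C,Z)}\varepsilon w=0$, then $\varepsilon(w-z)\in CM$ for some $z\in ZM$. Hence $\overline w\in\langle Z\rangle$ by $(*)$. The maps $\delta'\rho$ and $\delta''\rho$ have the required kernels by definition, so (F4) holds.

(c) Suppose that $\sigma v=\rho w$. Then $\delta'\rho w=\delta''\rho w=0$, so $\overline w\in\langle Z'\rangle\cap\langle Z''\rangle$ by (F4). This intersection is zero, because $Z'$ and $Z''$ are disjoint and $E$ is free. Since $\rho\varepsilon=0$ and $\sigma$ is injective, we obtain
$$\sigma v=\rho w\ \Longrightarrow\ \overline w=0\ \text{ and }\ v=0.\tag{2}$$
Thus every linear form $\varphi$ on $M_0$ equals $\psi\sigma$ for some form $\psi$ on $M_3$ with $\psi\rho=0$. The pair $(\varphi,\psi)$ is the required map $M\to\Lambda e_0$.

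To prove $\operatorname{pdim}M\le1$, we show that (1) vanishes for every arrow $p$. Only $\rho,\gamma_c,\delta',\delta''$ remain to be checked. For $\rho$, use (F1). For $\gamma_c$, use (F1) and freeness of $E$. For $\delta'$ and $\delta''$, use (2) and freeness of $E$. ∎

The smallest interesting case shows the mechanism of the next section.

**Example 4.** Take $E=\{b,p\}$, $\mathcal C=\{(E,\{b\}),(E,\{p\})\}$, $Z'=\{b\}$ and $Z''=\{p\}$. Let $\operatorname{pdim}M<\infty$. An element $\overline{bu}=\overline{pv}$ of $\langle b\rangle\cap\langle p\rangle$ gives an equation $pv-bu=\varepsilon w$. By $(*)$, $\overline w$ again lies in $\langle b\rangle\cap\langle p\rangle$. By (F1)–(F3), this defines an injective endomorphism of the intersection. If $M$ is finite dimensional, the endomorphism is bijective.

## 3. Rings, dependencies and phantoms

Fix a finite presentation of an associative unital ring $R$, and let $\widetilde R$ be the ring of $2\times2$ matrices over $R$. The ring $\widetilde R$ has a nonzero finite dimensional representation over $K$ if and only if $R$ does.

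We first normalize the presentation. The ring $\widetilde R$ is generated by the units $1+E_{12}$, $1+E_{21}$ and $1+xE_{12}$, where $x$ runs through the generators of $R$. A finite presentation on these generators can be written down effectively. Adjoin a generator for $-1$, and write each relation as a vanishing sum of monomials. Then adjoin generators for the subwords of these monomials, and for the inverses of all generators.

We obtain a presentation of $\widetilde R$ on a finite set $Y$ of units which contains the identity $1$. Its relations have the two forms
$$z=yx\qquad\text{and}\qquad 1=y_1+\dots+y_k\quad(k\ge2),$$
with all letters in $Y$ and repetitions allowed. (An equation $\sum y_i=0$ is written as $1=1+\sum y_i$.) We include the relations $x=1x$ and $x=x1$ for every $x\in Y$.

Choose $m\ge2$ at least as large as every $k$ which occurs, and put $I=\{0,\dots,m\}$. Let $G$ be the matrix over $\widetilde R$ with row set $I$ and the following set $I'$ of labelled columns.

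- For distinct $i,i'\in I$ and $x\in Y$, the column $[i,i',x]$ has entry $1$ in row $i$ and $-x$ in row $i'$.
- For each relation $1=y_1+\dots+y_k$, there is a column $h$ with entry $1$ in row $0$ and $-y_i$ in row $i$ for $1\le i\le k$.

All other entries are zero. For $j\in I'$, let $I_j$ be the set of rows named in the description of column $j$.

The following triples $(T,Q,j)$, with $T\subseteq I$, $Q\subseteq I'$ and $j\in I'\setminus Q$, will be called *constraints*:

(i) $(I\setminus I_j,\ \varnothing,\ j)$ for each $j\in I'$;

(ii) $(\{i,i',i''\},\ \{[i,i',x],[i',i'',y]\},\ [i,i'',z])$ for each relation $z=yx$ and all distinct $i,i',i''$;

(iii) for each column $h$ as above, the triples $(\{0,i\},\{[0,i,y_i]\},h)$ for $1\le i\le k$, and the triple $(\{0,\dots,k\},\{[i,0,1]:1\le i\le k\},h)$.

For each constraint, inspection shows:
$$
G_{T,Q}\text{ is left invertible, and }G_{T,j}=\sum_{l\in Q}G_{T,l}\,r_l\ \text{ for suitable }r_l\in\widetilde R.\tag{3}
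$$
For instance, $[i,i'',z]=[i,i',x]+[i',i'',y]x$ and $h=-\sum_i[i,0,1]y_i$. The next lemma, a version of von Staudt's construction, gives a converse.

**Lemma 5.** *Let $X_l$ $(l\in I\sqcup I')$ be $K$-spaces of the same finite dimension $n$. Let $F_{ij}:X_j\to X_i$ $(i\in I,\ j\in I')$ be linear maps which are bijective for $i\in I_j$. Suppose that for each constraint $(T,Q,j)$ and each $v\in X_j$ there are $v_l\in X_l$ with*
$$F_{ij}v=\sum_{l\in Q}F_{il}v_l\qquad\text{for all } i\in T.$$
*Then $\widetilde R$ has an $n$-dimensional representation over $K$.*

*Proof.* By (i), $F_{ij}=0$ for $i\notin I_j$. For $j=[i,i',x]$, put $f_{ii'}(x)=-F_{i'j}F_{ij}^{-1}:X_i\to X_{i'}$. The constraints (ii) say that
$$f_{ii''}(z)=f_{i'i''}(y)f_{ii'}(x)\qquad\text{whenever } z=yx \text{ is a relation}.$$
The relation $1=1\cdot1$ shows that the maps $f_{ii'}(1)$ form a compatible system of isomorphisms. We use them to identify the spaces $X_i$, $i\in I$.

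The relations $x=1x=x1$ then give $f_{ii'}(x)=f_{ii''}(x)=f_{i'i''}(x)$. As $|I|\ge3$, the map $f(x)=f_{ii'}(x)$ does not depend on $i$ and $i'$. These maps satisfy the multiplicative relations.

For a column $h$, the first constraints in (iii) give $F_{ih}F_{0h}^{-1}=-f(y_i)$. The last one then gives $1=\sum f(y_i)$. ∎

**Construction 6.** Put $L=I\sqcup I'$. We enlarge $G$ to an $L\times L$ matrix $H$.

- For $i\in I$, column $i$ has all entries equal to $1$. Put $L_i=L$.
- For $j\in I'$, column $j$ has the entries $G_{ij}$ in the rows $i\in I$, the entry $1$ in row $j$, and zeros elsewhere. Put $L_j=I_j\cup\{j\}$.

Thus $k\in L_k$ for all $k$, and $H_{lk}$ is a unit whenever $l\in L_k$.

Let $B=\{b_l:l\in L\}$ and $E=B\sqcup\{p_k:k\in L\}$. We write $+$ and $-$ for adding and removing an element of a set. Let $\mathcal C$ consist of the following pairs:

(C1) $(E,\ B)$;

(C2) $(E,\ B-b_l+p_k)$ for $k\in L$ and $l\in L_k$;

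(C3) $(B+p_k,\ \{b_k\})$ for $k\in L$;

(C4) $(B+p_j,\ Z_{T,Q,j})$ for each constraint $(T,Q,j)$, where
$$Z_{T,Q,j}=\{p_j\}\cup\{p_l,b_l:l\in Q\}\cup\{b_i:i\in I\setminus T\}.$$

Finally, put $Z'=\{b_0\}$ and $Z''=B-b_0+p_0$. Let $\Lambda_R$ be the algebra that Construction 1 attaches to these data. Its quiver and relations are computable from the presentation of $R$, and they do not depend on $K$.

Put $R_t=\widetilde R\otimes_{\mathbb Z}K[t,t^{-1}]$. For an $R_t$-module $X$, set
$$M_0=M_1=X,\qquad M_2=X^L\oplus\varepsilon X^L,$$
where $\varepsilon$ maps the first summand identically onto the second and annihilates the second. Thus $\overline M=X^L$. With $\iota_l:X\to X^L$ the coordinate inclusions, define
$$
b_lv=\iota_lv,\qquad p_kv=\sum_{l\in L}\iota_lH_{lk}v+\varepsilon\iota_k\,tv,\qquad\sigma v=\iota_0v.\tag{4}
$$
Let $\Phi(X)$ be the $\Lambda_R$-module which has these spaces and maps at the vertices $1,2$ and is zero elsewhere.

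**Lemma 7.** *The data* (4) *extend to a module $M(X)$ of finite projective dimension, which is finite dimensional if $X$ is. The functor $\Phi$ from $R_t$-modules to $\Lambda_R$-modules is exact and fully faithful.*

*Proof.* We check the hypotheses of Lemma 3(b). Condition (F1) is clear. For $u,v\in X^L$ we have
$$\sum b_lu_l+\sum p_kv_k=(u+Hv)+\varepsilon\,tv.$$
This gives (F2). It also shows that $\varepsilon w\in(B+p_k)M$ implies $\overline w\in\iota_kX$.

The sets $B$ and $B-b_l+p_k$ $(l\in L_k)$ are free and span $\overline M$, because $H_{lk}$ is a unit. This gives (F3) and $(*)$ for the pairs (C1)–(C3), as well as the requirements on $Z'$ and $Z''$.

Now let $Z=Z_{T,Q,j}$. In a relation among the arrows of $Z$ in $\overline M$, row $j$ shows that the coefficient of $p_j$ vanishes. By (3), the rows in $T$ show that the coefficients of the $p_l$, $l\in Q$, vanish. The remaining arrows lie in $B$, so $Z$ is free.

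Moreover, with $r_l$ as in (3), the class of $p_jv-\sum_{l\in Q}p_lr_lv$ differs from $\iota_jv$ only in the rows $Q\cup(I\setminus T)$. Hence $\iota_jX\subseteq\langle Z\rangle$, which gives $(*)$ for (C4).

The functor $\Phi$ is clearly exact. A map $\Phi(X)\to\Phi(X')$ is determined by its component at the vertex $1$. By (4), a linear map occurs as such a component exactly when it commutes with $t$ and with the entries of $H$, that is, when it is $R_t$-linear. ∎

For a module $M$, let $D=\ker(M_1^E\to\overline M)$ be the space of *dependencies*. Let $D_k\subseteq D$ consist of the dependencies supported on $B+p_k$. We write $\operatorname{pr}_l$ for the coordinate at $b_l$.

If $\operatorname{pdim}M<\infty$, define
$$\partial:D\to\overline M,\qquad \partial\bigl((v_a)\bigr)=\overline w\quad\text{where }\ \sum av_a=\varepsilon w.$$
This map is well defined by (F1) and injective by (F2). For $(C,Z)\in\mathcal C$, condition $(*)$ says that $\partial$ sends the dependencies supported on $C$ into $\langle Z\rangle$.

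**Proposition 8.** *Let $M$ be a finite dimensional $\Lambda_R$-module of finite projective dimension.*

(a) *$D=\bigoplus_{k\in L}D_k$, and all $D_k$ have the same dimension $n\le\dim M_1$.*

(b) *There is a unique endomorphism $\theta$ of $D_0$ with $\partial d=\overline{b_0\operatorname{pr}_0(\theta d)}$ for all $d\in D_0$. It is natural in $M$.*

(c) *The ring $\widetilde R$ has an $n$-dimensional representation over $K$.*

*Proof.* (a) Since $B$ is free, the coordinate at $p_k$ is injective on $D_k$. Hence the sum of the $D_k$ is direct. For $l\in L_k$, the set $B-b_l+p_k$ is free, so $\operatorname{pr}_l$ is injective on $D_k$ as well. Put
$$N_l=\bigcap_{k:\ l\in L_k}\operatorname{pr}_l(D_k)\subseteq M_1 .$$

Let $d\in D$. By (C1), $\partial d=\sum\overline{b_lu_l}$ with unique $u_l\in M_1$. If $l\in L_k$, then (C2) also gives $\partial d\in\langle B-b_l+p_k\rangle$. Subtracting the two expressions produces an element of $D_k$ whose coordinate at $b_l$ is $u_l$. Hence $u_l\in N_l$ for all $l$. Since $\partial$ is injective and $l\in L_l$, we obtain
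$$\sum_k\dim D_k\ \le\ \dim D\ \le\ \sum_l\dim N_l\ \le\ \sum_l\dim D_l .$$
Equality holds throughout. Therefore $D=\bigoplus D_k$, and $\dim N_l=\dim D_l=:n_l$ for all $l$.

For $l\in L_k$ we have $n_l\le n_k$. If $i\in I$, then $L_i=L$, so $n_i$ is the largest of these numbers. Each $L_j$ meets $I$, so all $n_l$ have a common value $n$. This proves (a), and it also shows that
$$\operatorname{pr}_l:D_k\to N_l\ \text{ is bijective for } l\in L_k.\tag{5}$$

(b) By (C3) and the uniqueness of the $u_l$, we have $\partial D_k\subseteq\overline{b_kN_k}$. Comparing dimensions gives
$$\partial D_k=\overline{b_kN_k}.\tag{6}$$
Existence and uniqueness of $\theta$ follow from (5), (6) and the freeness of $B$. Uniqueness implies naturality.

(c) Let $(T,Q,j)$ be a constraint and let $d\in D_j$. By (5), (6) and (C4),
$$\overline{b_j\operatorname{pr}_j(d)}\in\partial D_j\subseteq\langle Z_{T,Q,j}\rangle .$$
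So there is a dependency $d'$, supported on $Z_{T,Q,j}+b_j$, with $\operatorname{pr}_j(d')=\operatorname{pr}_j(d)$. Decompose $d'$ according to (a). Its coordinates at the arrows $p_k$ show that
$$d'=d_j+\sum_{l\in Q}d_l\qquad\text{with }d_k\in D_k .$$

First apply this to a constraint of type (i). Then $d'=d_j$, and $d'=d$ by (5). Thus, for every $j\in I'$, the space $D_j$ is supported on $p_j$ and the arrows $b_l$ with $l\in L_j$.

For a general constraint, it follows that $\operatorname{pr}_j(d_l)=0$ for $l\in Q$. Hence $d_j=d$, again by (5). Since $\operatorname{pr}_i(d')=0$ for $i\in T$, we obtain
$$\operatorname{pr}_i(d)=-\sum_{l\in Q}\operatorname{pr}_i(d_l)\qquad(i\in T).$$
Lemma 5 now applies with $X_i=N_i$, $X_j=D_j$ and $F_{ij}=\operatorname{pr}_i|_{D_j}$. ∎

Let $R_t^\circ$ be the *finite dual* of $R_t$, that is, the space of linear forms on $R_t$ which vanish on some ideal of finite codimension. It is a left module via $(r\alpha)(r')=\alpha(r'r)$, and it is the directed union of its finite dimensional submodules. Every finite dimensional $R_t$-module embeds in a finite direct sum of copies of $R_t^\circ$.

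**Theorem 9.** *Let $R$ be a finitely presented ring and $K$ any field. The monomial algebra $\Lambda=\Lambda_R$ has six simple modules, satisfies $J^4=0$, and has left big finitistic dimension at most $2$. The following conditions are equivalent:*

(1) *$R$ has no nonzero finite dimensional representation over $K$.*

(2) *The projective cover $\Lambda e_0\to S$ is a right $\mathcal P^\infty$-approximation.*

(3) *$S$ has a right $\mathcal P^\infty$-approximation.*

(4) *$\mathcal P^\infty$ is covariantly finite.*

*If these conditions fail, then $\Phi(R_t^\circ)$ is an infinite dimensional phantom of $S$.*

*Proof.* The first assertions come from Construction 1 and Proposition 2.

Assume condition (1). By Proposition 8, $D=0$ for every $M\in\mathcal P^\infty$; that is, $E$ is free in $\overline M$. Lemma 3(c) gives condition (2), and hence (3). It also gives $\mathcal P^\infty=\mathcal P^{\le1}$, and hence (4).

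For the rest of the proof, let $V$ be a nonzero finite dimensional representation of $\widetilde R$. Consider the $R_t$-modules
$$V_n=V\otimes_KK[t]/(t-1)^n .$$
The annihilator of $V_n$ has finite codimension at least $n$, so $R_t^\circ$ is infinite dimensional.

*Failure of condition* (3). Let $X$ be an $R_t$-module with a linear form $\varphi$ whose kernel contains no nonzero submodule. View $\varphi$ as a map $M(X)\to S$. Suppose that it factors through a map $f:M(X)\to A$ with $A\in\mathcal P^\infty$. We claim that the components $f_1$ and $f_2$ are injective.

Put $X'=\ker f_1$. For $v\in X'$, the formula for $p_k$ gives
$$0=p_kf_1(v)=\sum_lb_lf_1(H_{lk}v)+\varepsilon b_kf_1(tv).$$
Since $B$ is free in $\overline A$, all $f_1(H_{lk}v)$ vanish. Then $f_1(tv)=0$ by (F1) and freeness of $B$. So $X'$ is stable under $\widetilde R$ and $t$. Now $t$ acts surjectively, hence bijectively, on the finite dimensional space $X/X'$. Thus $X'$ is an $R_t$-submodule.

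Regard $v\in X'$ also as an element of $M_0$. Then $\sigma f_0(v)=\rho b_0f_1(v)=0$, so $f_0(v)=0$ by (F2), and therefore $\varphi(v)=0$. Hence $X'=0$. Finally, $M_2=\bigoplus_l(b_lX\oplus\varepsilon b_lX)$. By (F1) and freeness of $B$ in $\overline A$, the map $f_2$ is injective too. This proves the claim.

Consequently $\Phi(X)$ embeds in the subfactor $(A_1\oplus\dots\oplus A_5)/(A_3\oplus A_4\oplus A_5)$ of $A$. If $X$ is finite dimensional, $\Phi(X)$ is therefore a phantom of $S$, with $\mathfrak C=\{M(X)\}$.

This applies to every finite dimensional submodule $X$ of $R_t^\circ$, with $\varphi(\alpha)=\alpha(1)$. Their direct limit $\Phi(R_t^\circ)$ is thus a phantom. A right $\mathcal P^\infty$-approximation of $S$ would have all these modules $\Phi(X)$ as subfactors. This is impossible, since their dimensions are unbounded.

*Failure of condition* (4). Let $W$ be the module with generators $v_a=e_1v_a$ $(a\in B+p_0)$ and $w=e_2w$, subject to the relation $\sum av_a=\varepsilon w$. The tuple $d_W=(v_a)$ lies in $D_0(W)$. For any module $M$, every element of $D_0(M)$ is the image of $d_W$ under some map $W\to M$.

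Suppose that $W\to A$ is a left $\mathcal P^\infty$-approximation. The space $D_0(M(V_n))$ consists of the tuples with entry $v\in V_n$ at $p_0$ and $-v$ at each $b_l$. Identifying it with $V_n$ in this way, we find $\theta=-t$. Choose $d\in D_0(M(V_n))$ with $(\theta+1)^{n-1}d\ne0$.

By the approximation property, $d$ lies in the image of $D_0(A)$ under some map $A\to M(V_n)$. This image is $\theta$-stable by Proposition 8(b), so $\dim D_0(A)\ge n$. As $n$ is arbitrary, this is a contradiction. ∎

## 4. Undecidability and dependence on the field

A monomial algebra is specified by a finite quiver and a finite set of paths. Decision problems about such algebras therefore make sense over any fixed field, whether or not it is computable.

**Corollary 10.** *Fix a field $K$. Neither of the following sets is recursively enumerable:*

(a) *the set of pairs consisting of a finite dimensional monomial $K$-algebra and a simple module which has a right $\mathcal P^\infty$-approximation;*

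(b) *the set of finite dimensional monomial $K$-algebras for which $\mathcal P^\infty$ is covariantly finite.*

*In particular, no algorithm decides whether a simple module over a monomial algebra has an infinite dimensional phantom. These statements remain true for algebras with six simple modules, $J^4=0$ and finitistic dimension at most $2$.*

*Proof.* Bridson and Wilton [5, Theorem A] proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient. The presentations which have such a quotient are recursively enumerable. Hence those which have none are not.

Given a finitely presented group $\Gamma$ with generators $g_1,\dots,g_r$, form a ring $R$ by freely adjoining elements $y_{ik},z_{ik}$ to $\mathbb Z\Gamma$ and imposing the relation
$$1=\sum_{i=1}^r\sum_{k=1}^2y_{ik}(g_i-1)z_{ik}.$$

On a nonzero finite dimensional representation of $R$, some $g_i$ acts nontrivially. Finitely generated linear groups are residually finite [19], so $\Gamma$ then has a nontrivial finite quotient.

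Conversely, let $V$ be the regular representation over $K$ of a nontrivial finite quotient. Some $g_i-1$ has rank at least $\frac12\dim V$. The identity of $V$ is a sum of two maps whose ranks do not exceed this rank, and each of them has the form $y(g_i-1)z$. So $V$ extends to a representation of $R$.

Thus the conditions of Theorem 9 hold for $\Lambda_R$ exactly when $\Gamma$ has no nontrivial finite quotient. ∎

In particular, no system of mechanically checkable finite certificates can account for all approximable simple modules over monomial algebras.

**Examples 11.** (a) For $R=\mathbb Z/p\mathbb Z$, the module $S$ lacks an approximation exactly in characteristic $p$. For $R=\mathbb Z[1/p]$, it has an approximation exactly in characteristic $p$.

(b) Let $R=\mathbb Z\langle x,y\rangle/(yx-xy-1)$. In characteristic $p$, this ring acts on $K[x]/(x^p)$. In characteristic zero, taking traces shows that it has no nonzero finite dimensional representation. So $S$ has an approximation, and $\mathcal P^\infty$ is covariantly finite, if and only if $\operatorname{char}K=0$.

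(c) Keep the ring of (b), and let $\operatorname{char}K=0$. Apply the claim in the proof of Theorem 9 to the infinite dimensional module $X=\operatorname{Hom}_K(R_t,K)$, with $\varphi(\alpha)=\alpha(1)$. The resulting map $M(X)\to S$ factors through no object of $\mathcal P^\infty$. Thus $S$ has a two-dimensional $\mathcal P^\infty$-approximation, but no finite dimensional approximation relative to all modules of finite projective dimension.

**Remark 12.** The failure of approximability in Theorem 9 cannot be detected on modules graded by path length. In particular, it cannot be detected on tree modules.

Indeed, let $M\in\mathcal P^\infty$ be graded, and suppose that $D\ne0$. Choose a nonzero homogeneous dependency $d$ of least degree. Then $\partial d=\sum\overline{b_lu_l}$, where the $u_l$ have degree $\deg d-1$ and are not all zero. By the proof of Proposition 8, they are coordinates of dependencies. This contradicts the choice of $d$. Hence $D=0$, and every map $M\to S$ factors through $\Lambda e_0$.

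## 5. Modules of projective dimension at most one

In this section $K$ is algebraically closed, and $\Lambda$ is an arbitrary basic algebra with $n\ge1$ simple modules. All modules are finite dimensional. We write $\operatorname{Fac}U$ for the class of modules generated by $U$, and $\operatorname{tr}_UX$ for the trace of $U$ in $X$.

Let $\mathcal T(X)$ be the smallest torsion class containing $X$. Its objects are the modules filtered by factor modules of $X$. Hence every element of the polyhedral cone
$$C(X)=\{\eta\in\mathbb R^n:\ \eta\cdot\underline{\dim}\,Q\ge0\text{ for all factor modules }Q\text{ of }X\}$$
is nonnegative on $\mathcal T(X)$. The dual cone appears in [2].

We use the following facts. A module $U$ is *$\tau$-rigid* if $\operatorname{Hom}(U,\tau U)=0$, and then $\operatorname{Fac}U$ is a torsion class [4]. If $P_1\to P_0\to U$ is a minimal projective presentation, the vector $g(U)=[P_0]-[P_1]\in\mathbb Z^n$ satisfies
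$$g(U)\cdot\underline{\dim}\,N=\dim\operatorname{Hom}(U,N)-\dim\operatorname{Hom}(N,\tau U).\tag{7}$$

**(T1)** [1] A $\tau$-rigid module is determined by its $g$-vector, and the terms $P_0$, $P_1$ of its presentation have no common summand. A functorially finite torsion class containing a sincere module equals $\operatorname{Fac}T$ for a $\tau$-rigid module $T=U_1\oplus\dots\oplus U_n$. Here the $U_i$ are indecomposable, and the $g(U_i)$ form a basis of $\mathbb Z^n$.

**(T2)** [16, Section 3] Let $U$ be indecomposable and $\tau$-rigid, with Bongartz completion $T_U$. Let $\Lambda_U$ be the quotient of $\operatorname{End}(T_U)^{\mathrm{op}}$ by the maps factoring through $\operatorname{add}U$. This algebra has $n-1$ simple modules. With $\perp$ denoting Hom-orthogonals, $F=\operatorname{Hom}(T_U,-)$ induces an exact equivalence $U^\perp\cap{}^\perp(\tau U)\to\Lambda_U\text{-mod}$. The assignment $\mathcal T\mapsto F(\mathcal T\cap U^\perp)$ is an order isomorphism from the torsion classes between $\operatorname{Fac}U$ and ${}^\perp(\tau U)$ onto the torsion classes of $\Lambda_U\text{-mod}$. It preserves and reflects functorial finiteness.

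The point of the next theorem is that the reduction (T2) can always be started with a module of bounded size.

**Theorem 13.** *Let $X$ be a sincere module. Then $\mathcal T(X)$ is functorially finite if and only if there is an indecomposable $\tau$-rigid module $U$ such that:*

(a) *$U\in\mathcal T(X)$ and $\operatorname{Hom}(X,\tau U)=0$;*

(b) *all entries of $g(U)$ have absolute value at most $(\dim X)^{n-1}$;*

(c) *the torsion class of $\Lambda_U$-modules generated by $F(X/\operatorname{tr}_UX)$ is functorially finite.*

*Proof.* Suppose first that $U$ satisfies (a). Then $\mathcal T(X)$ lies between $\operatorname{Fac}U$ and ${}^\perp(\tau U)$. It is the smallest torsion class in this interval containing $X/\operatorname{tr}_UX$, and this module lies in $U^\perp\cap{}^\perp(\tau U)$. By (T2), functorial finiteness of $\mathcal T(X)$ is therefore equivalent to (c).

It remains to find $U$ satisfying (a) and (b) when $\mathcal T(X)=\operatorname{Fac}T$, with $T$ as in (T1). Every $U_i$ satisfies (a).

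In any nonempty subset of the $U_i$, some member is not generated by the others. Otherwise their direct sum $V$ would satisfy $V=\operatorname{rad}\operatorname{End}(V)\cdot V$, which is impossible. So we may number the summands in such a way that all the modules
$$Q_i=U_i/\operatorname{tr}_{U_{i+1}\oplus\dots\oplus U_n}U_i$$
are nonzero.

Each $Q_i$ lies in $\mathcal T(X)$, so $\operatorname{Hom}(Q_i,\tau T)=0$. Since $\operatorname{Fac}(U_{i+1}\oplus\dots\oplus U_n)$ is a torsion class, $\operatorname{Hom}(U_j,Q_i)=0$ for $j>i$. Formula (7) now gives
$$g(U_i)\cdot\underline{\dim}\,Q_i>0,\qquad g(U_j)\cdot\underline{\dim}\,Q_i=0\quad(j>i).$$
In particular, the vectors $\underline{\dim}\,Q_i$ are linearly independent.

These vectors are nonnegative on $C(X)$. Hence the common zeros of the first $n-1$ of them form a face of $C(X)$, of dimension at most one. By (7), $g(U_n)$ belongs to $C(X)$, so it spans this face.

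A one-dimensional face is cut out by $n-1$ linearly independent defining inequalities of the cone. Thus $g(U_n)$ is orthogonal to $n-1$ linearly independent dimension vectors of factor modules of $X$ itself. The vector $g(U_n)$ is primitive, so the vector of signed maximal minors of these dimension vectors is a nonzero integer multiple of it. Each minor has absolute value at most $(\dim X)^{n-1}$. So $U=U_n$ satisfies (b). ∎

**Corollary 14.** *Let $K$ be the algebraic closure of a prime field. There is an algorithm which decides, for a finite dimensional algebra $\Lambda$ and a module $X$, whether $\mathcal T(X)$ is functorially finite. There is also an algorithm which decides whether $\mathcal P^{\le1}$ is contravariantly finite. In particular, contravariant finiteness of $\mathcal P^\infty$ is decidable for algebras of little finitistic dimension at most one.*

*Proof.* For $X=0$ the answer is yes. Otherwise, factor out the ideal generated by the vertex idempotents which annihilate $X$. This does not affect functorial finiteness and makes $X$ sincere.

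Only finitely many vectors $g$ satisfy the bound in Theorem 13(b). By (T1), each prescribes $P_0$ and $P_1$ and belongs to at most one $\tau$-rigid module. Quantifier elimination decides whether there is an indecomposable one, which can then be found by search.

Membership $U\in\mathcal T(X)$ is tested by repeatedly factoring out the trace of $X$. The module $T_U$ is obtained from a universal extension of two-term complexes. So $\tau U$, $T_U$, $\Lambda_U$ and $F(X/\operatorname{tr}_UX)$ are computed by linear algebra. Theorem 13 thus reduces the question to finitely many instances with fewer simple modules, and the recursion terminates.

For the second assertion, put $\mathcal T=\mathcal T(\Lambda^*)$. By [4, 5.8], $\operatorname{Hom}(N,\tau M)=0$ if and only if $\operatorname{Ext}^1(M,\operatorname{Fac}N)=0$. Hence
$$\mathcal P^{\le1}=\{M:\operatorname{Ext}^1(M,\mathcal T)=0\}.$$
If $N\notin\mathcal T$, then $N$ has a nonzero factor module $N'$ with $\operatorname{Hom}(\Lambda^*,N')=0$. The module $M=\tau^{-1}N'$ lies in $\mathcal P^{\le1}$, and $\operatorname{Ext}^1(M,N)\cong\operatorname{Hom}(N,N')^*\ne0$.

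Thus $\mathcal P^{\le1}$ and $\mathcal T$ are each other's $\operatorname{Ext}^1$-orthogonals. For such a pair, the first class is contravariantly finite if and only if the second is covariantly finite [3, Section 1]. Torsion classes are always contravariantly finite, so the first algorithm, applied to $X=\Lambda^*$, decides the question. ∎

Theorem 9 concerns one prescribed simple module. It makes no assertion about the other five, and so leaves the following question open.

**Problem 15.** Is there an algorithm which decides whether *all* simple modules over a given monomial algebra have right $\mathcal P^\infty$-approximations? By Corollary 14, the first open case is that of finitistic dimension two.
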